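\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}

\begin{document}

\title[A short proof of the half-space theorem]{A short proof of the half-space theorem for the Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamel, Liu, Sicbaldi, Wang and Wei showed that a non-constant entire solution of the Allen-Cahn equation in $\R^n$, $n\le3$, is one-dimensional if its zeros lie in a half-space. We derive this theorem from Modica's gradient bound by one comparison with a product of cosines and one integration by parts. We also give short proofs of their comparison theorem in arbitrary dimension and of their half-space theorem for the one phase free boundary problem.
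\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

This note concerns classical solutions of the Allen-Cahn equation
\begin{equation}\label{AC}
-\Delta u=u-u^3,\qquad x=(x',x_n)\in\R^{n-1}\times\R .
\end{equation}
The basic examples are the functions $H(x\cdot e+a)$, where $e$ is a unit vector, $a\in\R$, and
$$H(s)=\tanh\left(\frac{s}{\sqrt2}\right).$$
Most characterizations of these solutions, such as those related to the De Giorgi conjecture~\cite{AC,BCN,GG,S}, assume monotonicity, stability or minimality. Hamel, Liu, Sicbaldi, Wang and Wei~\cite[Theorem~1]{HLSWW} found one which only involves the position of the zero level set. It is the counterpart of the theorem of Hoffman and Meeks~\cite{HM} on minimal surfaces in a half-space of $\R^3$.

\begin{theorem}\label{main}{\rm(Half-space theorem)}
Assume that $n\le3$. If a non-constant solution $u$ of~\eqref{AC} satisfies $\{u=0\}\subset\{x_n>0\}$, then $u\equiv H(x_n+a)$ or $u\equiv H(-x_n+a)$ for some $a\in\R$.
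\end{theorem}

Our aim is to give a short proof of Theorem~\ref{main}. We quote two classical facts, valid in every dimension. First, every solution of~\eqref{AC} in $\R^n$ satisfies $|u|\le1$, see~\cite[Proposition~1.9]{F}. By the strong maximum principle, $|u|<1$ if $u$ is not constant. Second, every bounded solution in $\R^n$ satisfies Modica's inequality~\cite{M}
\begin{equation}\label{modica}
|\nabla u|^2\le2F(u)\ \hbox{ in }\R^n,\qquad\hbox{where }F(s)=\frac{(1-s^2)^2}{4}.
\end{equation}

We know of two earlier proofs of Theorem~\ref{main}, and both use these facts as well. The original one first obtains Theorem~\ref{main2} below by the sliding method. For $n=3$, it then combines a balancing formula on half-cylinders, an estimate of the horizontal derivatives through the Poisson kernel of $-\Delta+1$, a nonlinear differential inequality, and the equality case of~\eqref{modica}. The second proof is due to Lee~\cite{L}, who recently extended the theorem to all dimensions. It also starts from Theorem~\ref{main2}, and continues with the moving plane method, the varifold convergence theorem of Hutchinson and Tonegawa~\cite{HT} and the Allard-type theorem of Wang~\cite{W}. None of these steps is needed here. On the other hand, we do not recover Lee's result for $n\ge4$.

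Writing $\nabla'$ for the gradient in $x'$, we work with the function
\begin{equation}\label{defQ}
Q=F(u)+\frac{|\nabla'u|^2}{2}-\frac{u_{x_n}^2}{2}.
\end{equation}
It is nonnegative by~\eqref{modica}, and Theorem~\ref{main} amounts to $Q\equiv0$. We show that
$$\int_{\{x_n<t\}}Q\,\eta(x')^2\,dx\le C(n,t)\int_{\R^{n-1}}|\nabla'\eta|^2\,dx'$$
for every $t>0$ and every cut-off function $\eta$. If $n\le3$, the right-hand side can be made arbitrarily small while $\eta=1$ on any given ball, and the theorem follows.

The ingredients of this argument are not new. The sign of $Q$ and the conservation law~\eqref{div} below, in integrated form, are already the starting point in~\cite[Section~3]{HLSWW}. Testing such a law with the height times the square of a cut-off function is the way Allard~\cite{A} proved his Caccioppoli inequality. Versions for~\eqref{AC} are in~\cite[Remark~4.7]{W}, \cite[Theorem~5.1]{NW} and~\cite[Lemma~4.2]{FS}. The final cut-off argument is the parabolicity of the plane, familiar from~\cite{BCN,GG}; for related ideas on minimal surfaces in a half-space, see~\cite{CM,CKMR}. What we add is the choice of the multiplier $(t-x_n)^+\eta(x')^2$ in this problem. With it, no information on $u$ above the level $t$ is required, and a crude decay estimate is enough below that level.

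The same decay estimate, together with~\eqref{modica}, gives a direct proof of the result of~\cite[Theorem~3]{HLSWW} in arbitrary dimension. The optimal shift can be read off a single hyperplane, so that no sliding is needed.

\begin{theorem}\label{main2}
Assume that $n\ge1$ and that $u$ is a non-constant solution of~\eqref{AC} which is negative in $\{x_n<0\}$. Then, for some $a\in\R$, one of the following holds:
\begin{enumerate}
\item $u\equiv H(x_n+a)$;
\item $u<H(x_n+a)$ in $\R^n$, and $u(\cdot+y_k)\to H(x_n+a)$ in $C^2_{loc}(\R^n)$ for some points $y_k\in\R^{n-1}\times\{0\}$ with $|y_k|\to+\infty$.
\end{enumerate}
\end{theorem}

\noindent{\bf Outline of the paper.} In Section~\ref{sec2} we prove the decay estimate (Proposition~\ref{decay}) and Theorem~\ref{main2}. Section~\ref{sec3} contains the proof of Theorem~\ref{main}, which uses Proposition~\ref{decay} but not Theorem~\ref{main2}. In Section~\ref{sec4} the same computation is applied to a free boundary problem.

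\section{Estimates in general dimension: proof of Theorem~\ref{main2}}\label{sec2}

We begin with a quantitative form of a standard comparison with a Dirichlet eigenfunction, see~\cite{BCN2} and~\cite[Section~2]{HLSWW}.

\begin{proposition}\label{decay}
If $n\ge1$ and $u$ is a solution of~\eqref{AC} without zeros in $\{x_n<0\}$, then
$$1-u(x)^2\le\frac{4n}{x_n^2}\quad\hbox{whenever }x_n<0.$$
\end{proposition}

\begin{proof}
Since $-u$ is also a solution, we may suppose that $u>0$ in $\{x_n<0\}$. Fix $x$ with $x_n<0$, put $k=2/|x_n|$, and consider
$$\varphi(y)=\prod_{i=1}^n\cos\big(k(y_i-x_i)\big)\quad\hbox{in the cube }K=x+\Big(-\frac{\pi}{2k},\frac{\pi}{2k}\Big)^n.$$
Then $-\Delta\varphi=nk^2\varphi$ and $0<\varphi\le\varphi(x)=1$ in $K$, while $\varphi=0$ on $\partial K$. As $\pi/(2k)<|x_n|$, we have $u>0$ on $\overline K$. Hence $u/\varphi$ attains its minimum $m>0$ at some point $z\in K$. The function $u-m\varphi$ is nonnegative in $K$ and vanishes at $z$, so that
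$$0\le\Delta(u-m\varphi)(z)=u(z)\,\big(u(z)^2-1+nk^2\big).$$
Since $0<u(z)\le m\le u(x)$, we get $1-u(x)^2\le1-u(z)^2\le nk^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $A=\sqrt{8n}$. By Proposition~\ref{decay}, $-1<u\le-1/\sqrt2$ in $\{x_n\le-A\}$. We can therefore define $a\in\R$ by
$$H(a-A)=\sup_{x'\in\R^{n-1}}u(x',-A).$$
Set $U(x)=H(x_n+a)$. We claim that $u\le U$ in $\R^n$.

Since $H'=\sqrt{2F(H)}$, inequality~\eqref{modica} says that $H^{-1}(u)$ is $1$-Lipschitz. This function is at most $a-A$ on $\{x_n=-A\}$, hence at most $x_n+a$ in $\{x_n\ge-A\}$. Thus $u\le U$ in $\{x_n\ge-A\}$. Now let $\varepsilon>0$ and
$$w=u-U-\varepsilon\,(4n+|x|^2).$$
If $w$ were positive somewhere, it would have a positive maximum at a point of $\{x_n<-A\}$. At this point $U<u\le-1/\sqrt2$, and
$$0\ge\Delta w=(u^2+uU+U^2-1)(u-U)-2n\varepsilon\ge\frac{u-U}{2}-2n\varepsilon\ge\frac w2>0,$$
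which is absurd. So $w\le0$, and the claim follows by letting $\varepsilon\to0$.

Choose $y_k=(y_k',0)$ with $u(y_k',-A)\to H(a-A)$. By elliptic estimates, the sequence $u(\cdot+y_k)$ is relatively compact in $C^2_{loc}(\R^n)$. Each of its limit points is a solution which lies below $U$ and touches $U$ at $(0,-A)$, hence equals $U$ by the strong maximum principle. Therefore $u(\cdot+y_k)\to U$. If $u\not\equiv U$, the strong maximum principle also gives $u<U$. In that case $|y_k|\to+\infty$, because an accumulation point $(y',0)$ of $(y_k)$ would satisfy $u(y',-A)=U(y',-A)$.
\end{proof}

\section{Proof of Theorem~\ref{main}: the dimensions $n\le3$}\label{sec3}

The key estimate holds in every dimension.

\begin{lemma}\label{key}
Let $n\ge2$, let $u$ be a solution of~\eqref{AC} without zeros in $\{x_n<0\}$, and let $Q$ be given by~\eqref{defQ}. For each $t>0$ there is a constant $C=C(n,t)$ such that
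$$\int_{\{x_n<t\}}Q\,\eta(x')^2\,dx\le C\int_{\R^{n-1}}|\nabla'\eta|^2\,dx'$$
for all compactly supported Lipschitz functions $\eta:\R^{n-1}\to\R$.
\end{lemma}

\begin{proof}
Modica's inequality~\eqref{modica} gives
\begin{equation}\label{Qbounds}
|\nabla'u|^2\le Q\le2F(u)\quad\hbox{and}\quad u_{x_n}^2\le2F(u),
\end{equation}
while $|u|\le1$ and Proposition~\ref{decay} give
\begin{equation}\label{Fbounds}
F(u)\le\frac14\ \hbox{ in }\R^n\quad\hbox{and}\quad F(u)\le\frac{4n^2}{x_n^4}\ \hbox{ in }\{x_n<0\}.
\end{equation}
Since $F'(u)=\Delta u$, we have
\begin{equation}\label{div}
Q_{x_n}=u_{x_n}\,(\Delta u-u_{x_nx_n})+\nabla'u\cdot\nabla'u_{x_n}={\rm div}_{x'}\big(u_{x_n}\nabla'u\big).
\end{equation}
Multiply~\eqref{div} by $(t-x_n)\,\eta(x')^2$, integrate by parts in $\{-L<x_n<t\}$, and let $L\to+\infty$. The only boundary term lies on $\{x_n=-L\}$, and it is $O(L^{-3})$ by~\eqref{Qbounds} and~\eqref{Fbounds}. We obtain
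$$I:=\int_{\{x_n<t\}}Q\,\eta^2\,dx=-2\int_{\{x_n<t\}}(t-x_n)\,u_{x_n}\,\eta\,\nabla'u\cdot\nabla'\eta\,dx,$$
where both integrals converge absolutely by the same bounds. As $|\nabla'u|^2\le Q$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{CS}
I\le2\,I^{1/2}\left(\int_{\{x_n<t\}}(t-x_n)^2\,u_{x_n}^2\,|\nabla'\eta|^2\,dx\right)^{1/2}.
\end{equation}
Finally, by~\eqref{Qbounds} and~\eqref{Fbounds}, for every $x'\in\R^{n-1}$,
$$\int_{-\infty}^t(t-s)^2\,u_{x_n}^2(x',s)\,ds\le8n^2\int_{-\infty}^{-1}\frac{(t-s)^2}{s^4}\,ds+\frac12\int_{-1}^t(t-s)^2\,ds=:M<+\infty .$$
The lemma follows from~\eqref{CS} with $C=4M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Adding horizontal variables on which $u$ does not depend, we may suppose that $n=3$. For $R>1$ and $x'\in\R^2$, let
\begin{equation}\label{cutoff}
\eta_R(x')=\begin{cases}1&\hbox{if }|x'|\le R,\\[2pt] 2-\dfrac{\ln|x'|}{\ln R}&\hbox{if }R<|x'|<R^2,\\[6pt] 0&\hbox{if }|x'|\ge R^2.\end{cases}
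\end{equation}
Since $Q\ge0$, Lemma~\ref{key} shows that, for every $t>0$,
$$\int_{\{|x'|<R,\ x_3<t\}}Q\,dx\le C(3,t)\int_{\R^2}|\nabla'\eta_R|^2\,dx'=\frac{2\pi\,C(3,t)}{\ln R}.$$
Letting $R\to+\infty$, we find that $Q=0$ in $\{x_3<t\}$. As $t$ is arbitrary, $Q\equiv0$ in $\R^3$. Then $\nabla'u\equiv0$ by~\eqref{Qbounds}, and $u_{x_3}^2=2F(u)$ by~\eqref{defQ}. Because $|u|<1$, the derivative $u_{x_3}$ never vanishes. Thus $u$ is a function of $x_3$ which solves
$$u_{x_3}=\pm\frac{1-u^2}{\sqrt2}$$
with a fixed sign. Integrating, we get $u\equiv H(\pm x_3+a)$ for some $a\in\R$.
\end{proof}

\begin{remark}{\rm The dimension enters only through the choice of $\eta_R$. For $n\ge4$, balls of $\R^{n-1}$ have positive capacity, and Lemma~\ref{key} only bounds the integral of $Q$ over $\{|x'|<R,\ x_n<t\}$ by a constant times $R^{n-3}$.}
\end{remark}

\section{The half-space theorem for a free boundary problem}\label{sec4}

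Let $\Xi\subset\R^n$ be a non-empty open set with smooth boundary, and let $u\in C^2(\overline\Xi)$ solve the one phase problem
\begin{equation}\label{onephase}
\left\{\begin{array}{ll}
u>0,\ \ \Delta u=0&\hbox{in }\Xi,\vspace{3pt}\\
u=0,\ \ |\nabla u|=1&\hbox{on }\partial\Xi .
\end{array}\right.
\end{equation}
The following result is also from~\cite[Section~4]{HLSWW}. Here no decay estimate is needed.

\begin{theorem}\label{free}
Assume that $n\le3$, that $u$ solves~\eqref{onephase}, and that $|\nabla u|\le1$ in $\Xi$. If $\Xi\subset\{x_n>0\}$, then $\Xi=\{x_n>h\}$ and $u\equiv x_n-h$ for some $h\ge0$.
\end{theorem}

\begin{proof}
As before, we may suppose that $n=3$. Define $Q$ in $\overline\Xi$ by~\eqref{defQ}, with $1/2$ in place of $F(u)$. Then $Q\ge|\nabla'u|^2$, and the computation~\eqref{div} shows that the vector field
$$V=\big(-u_{x_3}\nabla'u,\ Q\big)=\frac{1+|\nabla u|^2}{2}\,(0,0,1)-u_{x_3}\nabla u$$
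is divergence free in $\Xi$. On $\partial\Xi$ the outward unit normal is $\nu=-\nabla u$, so that $V\cdot\nu=0$. We apply the divergence theorem to $(t-x_3)\,\eta_R^2\,V$ in $\Xi_t=\Xi\cap\{x_3<t\}$, with $t>0$ and $\eta_R$ as in~\eqref{cutoff}. There is no boundary term, and the argument leading to~\eqref{CS} gives
$$\int_{\Xi_t}Q\,\eta_R^2\,dx\le4\int_{\Xi_t}(t-x_3)^2\,u_{x_3}^2\,|\nabla'\eta_R|^2\,dx\le\frac{4t^3}{3}\cdot\frac{2\pi}{\ln R}.$$
Hence $Q\equiv0$, that is, $\nabla'u=0$ and $u_{x_3}^2=1$ in $\Xi$.

On each connected component $D$ of $\Xi$ we thus have $u=\pm(x_3-h)$ for some $h\in\R$. Since $u>0$ in $D$ and $u=0$ on $\partial D$, the set $D$ is open and relatively closed in the half-space $\{\pm(x_3-h)>0\}$, and so it is equal to this half-space. The inclusion $D\subset\{x_3>0\}$ forces the sign to be $+$ and $h\ge0$. Any two such half-spaces intersect, hence $\Xi=D$.
\end{proof}

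\end{document}
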